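\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Fb{\overline{\mathbb{F}}}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fr{\mathfrak{r}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cO{\mathcal{O}}
\def\ep{\varepsilon}
\def\Aut{\mathrm{Aut}}
\def\Bad{\mathrm{Bad}}
\def\Proof{{\sl Proof.}\ }

\title{Automorphisms of free abelian-by-nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the free abelian-by-nilpotent group $F/[\gamma_cF,\gamma_cF]$ of rank $n\geq 7$ has a finitely generated automorphism group for every $c$. For $c=2$ this is due to Bachmuth, Mochizuki and Roman'kov. We also prove that the automorphism group of $F/\gamma_d(\gamma_cF)$ is not finitely generated if $n\geq 3$, $c\geq 2$ and $d\geq 3$. This decides the finite generation problem for the automorphism groups of all free metanilpotent groups of rank at least $7$.
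\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be the free group with basis $x_1,\ldots,x_n$, and let $\gamma_cF$ be the $c$th term of its lower central series. Nielsen proved that $\Aut(F)$ is finitely generated. It is an old problem to decide which relatively free solvable groups share this property. For free solvable groups the question is due to Mal'cev \cite[Problem S1]{BMS}.

The answer is positive for free nilpotent groups. For the free metabelian group $F/F''$ it is negative in rank $3$ \cite{BM82}. In rank $n\geq 4$ it is positive, since Bachmuth and Mochizuki \cite{BM85} and Roman'kov \cite{Rom} proved that all automorphisms of $F/F''$ are {\em tame}, that is, induced by automorphisms of $F$. Finite generation in rank $n\geq4$ was extended to $F/[F'',F]$ by St\"ohr \cite{Stohr}, and later to $F/[F'',F,F]$; see \cite{Kof} for a recent account.

The next family consists of the {\em free metanilpotent groups}
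\begin{equation}\label{f1}
F/\gamma_d(\gamma_cF),\qquad c,d\geq 2.
\end{equation}
For $d=2$ these are the {\em free abelian-by-nilpotent groups}.

\begin{problem}\label{pr1}
Which of the groups (\ref{f1}) have a finitely generated automorphism group?
\end{problem}

Abelian-by-nilpotent groups of rank $2$ are treated in \cite{BFM}. In higher rank, non-tame automorphisms appear beyond the metabelian case \cite{GL,Shp}, so a positive answer cannot come from Nielsen's theorem alone. As far as we know, Problem \ref{pr1} was open for $d=2$ and all $n,c\geq 3$.

In this paper we solve Problem \ref{pr1} for every $n\geq 7$: the automorphism group of (\ref{f1}) is finitely generated if and only if $d=2$. The main part is the positive one. We prove that $\Aut(F/R')$ is finitely generated whenever $n\geq 7$, $R$ is fully invariant, and $F/R$ is torsion-free nilpotent. The bound on $n$ does not depend on the nilpotency class. The negative part holds for all $n\geq 3$. We do not settle the cases $d=2$, $c\geq 3$, $3\leq n\leq 6$.

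The metabelian theorem rests on Suslin's theorem \cite{Suslin} on matrices over Laurent polynomial rings. Our Jacobian matrices have entries in the noncommutative ring $\Z[F/R]$, whose Krull dimension is much larger than their size. We use a general position argument instead. After inverting $z-1$, where $z$ is a central element of the commutator subgroup, all irreducible representations have dimension at least $2$. We show that this forces the stable rank down to $n-2$, however large the Krull dimension is.

Several ideas come from earlier work. Reducing a Jacobian matrix along a chain of congruence subgroups is the method of \cite{BM85}. The device of first raising the level of a matrix by approximation, and then factoring it exactly, is used for Lie algebras in \cite[Section 6]{Umi}. The model for a stable rank bound independent of the dimension is Stafford's theorem on Weyl algebras \cite{Stafford}. The invariant in the negative part is a version of the trace of Bryant, Gupta, Levin and Mochizuki \cite{BGLM}.

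Sections 2 and 3 collect the facts on group rings and matrices that we need. The stable rank bound is proved in Section 4. In Section 5 we study a class of transvections, and in Section 6 we use them to factor matrices of high level. Section 7 contains relations between transvections. In Section 8 we eliminate one central element of a nilpotent quotient. The main results are proved in Section 9.

\section{Preliminaries}

Modules are right modules unless stated otherwise, ideals are two-sided, and $[x,y]=x^{-1}y^{-1}xy$. The {\em cokernel} of a row over a ring is the quotient of the ring by the right ideal generated by the entries. A row is {\em unimodular} if its cokernel is zero.

Let $\Gamma$ be a finitely generated nilpotent group. We use the following facts.

(P1) The ring $\Z\Gamma$ is noetherian and its simple modules are finite \cite{Hall54,Hall59}. Hence the annihilators of simple modules are exactly the maximal ideals, and they have finite index. The lengths of chains of prime ideals are bounded \cite[Chapter 6]{MR}. If $\Gamma$ is torsion-free, then $\Z\Gamma$ is a domain.

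(P2) Every nonzero ideal of a quotient ring of $\Z\Gamma$ contains a nonzero central element \cite{Roseblade}. Hence every ideal is generated by a finite sequence in which each element is central modulo the preceding ones.

(P3) Consequently \cite[Section 4.2]{MR}, every ideal $\fa$ has the {\em Artin--Rees property}: if $Y_0\subseteq Y$ are finitely generated modules and $k\geq 0$, then $Y_0\cap Y\fa^l\subseteq Y_0\fa^k$ for large $l$. Moreover, the elements invertible modulo a maximal ideal $\fm$ form a left and right Ore set. The Jacobson radical of the localization is generated by $\fm$, with quotient $\Z\Gamma/\fm$.

Inverting a central element in a quotient of $\Z\Gamma$ gives a quotient of $\Z[\Gamma\times\Z]$, and a $\Z\Gamma$-bimodule is a $\Z[\Gamma\times\Gamma]$-module. So these facts also apply to such localizations and to bimodules.

\begin{lemma}\label{l1}
If an ideal $\fa$ annihilates every simple quotient of a finitely generated $\Z\Gamma$-module $Y$, then a power of $\fa$ annihilates $Y$.
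\end{lemma}
\Proof Let $c\in\fa$ be central modulo the annihilator of $Y$. Suppose that $Y[1/c]\neq0$. This module has a finite simple quotient $V$, on which $c^{-1}$ acts as a power of $c$. Hence $V$ is a simple quotient of $Y$ not annihilated by $c$, a contradiction. So $Yc^k=0$ for some $k$.

Now let $c$ be the first term of a generating sequence as in (P2). By induction on its length, $Y\fa^l\subseteq Yc$ for some $l$. Then $Y\fa^{kl}=0$. $\Box$

We write $k(\fp)$ for the residue field at a prime $\fp$ of a commutative ring.

\begin{lemma}\label{l2}
Let $C$ be a commutative noetherian ring and let $Y\neq0$ be a finitely generated $C\Gamma$-module. The set of primes $\fp$ of $C$ with $Y\otimes_Ck(\fp)\neq 0$ is nonempty and constructible.
\end{lemma}
\Proof Choose an ideal $\fp$ maximal with $Y\neq Y\fp$. It is prime. If $Y\otimes k(\fp)=0$, then some $c\notin\fp$ annihilates $Y/Y\fp$, against maximality. So the set is nonempty.

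By Hall's generic freeness lemma (\cite{Hall59}; see also \cite[Section 9.4]{MR}), for every prime $\fp$ the module $Y/Y\fp$ becomes free over $C/\fp$ after inverting one nonzero element. So our set contains or misses a nonempty open subset of each irreducible closed set. Hence it is constructible. $\Box$

\section{Matrix notation}

We denote the standard columns by $e_i$ and the standard rows by $e_i^*$, and put $e_{ik}(a)=1+e_iae_k^*$ for $i\neq k$. Let $J$ be an ideal of a ring $B$. Then $GL_m(B,J)$ is the congruence subgroup of level $J$, the group $E_m(J)$ is generated by all $e_{ik}(a)$ with $a\in J$, and $E_m(B,J)$ is its normal closure in $E_m(B)$. We omit $m$ for the stable groups and put $K_1(B,J)=GL(B,J)/E(B,J)$.

The inequality $\mathrm{sr}(B)\leq r$ means that for every unimodular row $(a,b)$, with $a\in B^r$ and $b\in B$, some row $a+bx$ with $x\in B^r$ is unimodular. The following results are known.

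(K1) We have $[GL(B),GL(B,J)]\subseteq E(B,J)$, and the sequence
\[K_2(B/J)\to K_1(B,J)\to K_1(B)\to K_1(B/J)\]
is exact \cite{Bass,Milnor}.

(K2) For $m\geq 3$ the group $E_m(B,J)$ is generated by the matrices
\[z_{ik}(a,x)=1+(e_k+e_ix)a(e_i^*-xe_k^*),\qquad i\neq k,\ a\in J,\ x\in B,\]
and $E_m(B,J^2)\subseteq E_m(J)$ \cite{V81}.

(K3) If $\mathrm{sr}(B)\leq r<m$, then $E_m(B)$ is transitive on unimodular rows of length $m$, and $GL_m(B)\cap E(B)=E_m(B)$ \cite{Bass,V69}.

(K4) If $\Gamma$ is finitely generated, torsion-free and nilpotent, then $K_1(\Z\Gamma)$ is generated by $\pm\Gamma$, and $K_2(\Z\Gamma)$ is finitely generated. This follows from Waldhausen's computation of the $K$-theory of poly-$\Z$ groups \cite{Wald}.

Let $u$ and $v$ be square matrices over $J$ and $B$, respectively. Then $g=1+uv$ is invertible if and only if $1+vu$ is, and in this case
\begin{equation}\label{f2}
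\begin{bmatrix}1&0\\-vg^{-1}&1\end{bmatrix}
\begin{bmatrix}1&u\\0&1\end{bmatrix}
\begin{bmatrix}1&0\\v&1\end{bmatrix}
\begin{bmatrix}1&-g^{-1}u\\0&1\end{bmatrix}
=\begin{bmatrix}g&0\\0&(1+vu)^{-1}\end{bmatrix}.
\end{equation}
The left side lies in $E(B,J)$, since $vg^{-1}\equiv v$ modulo $J$. This gives Vaserstein's lemma: $1+uv$ and $1+vu$ have the same class in $K_1(B,J)$.

From now until the end of Section 8 we assume that $n\geq 7$, that $R\subseteq F'$ is normal in $F$, and that $N=F/R$ is torsion-free nilpotent. Put $A=\Z N$, let $\Delta$ be its augmentation ideal, and let $Q$ be the left $A$-module of rows of length $n$. Put
\[\sigma=(x_1-1,\ldots,x_n-1)\in Q,\qquad M=\{p\in A^n\mid \sigma p=0\},\]
\[H=\{g\in GL_n(A)\mid \sigma g=\sigma\},\qquad H(I)=H\cap GL_n(A,I).\]

The column $\partial f$ of Fox derivatives of $f\in F$ is defined by $f-1=\sum(x_i-1)\partial_if$. By the Magnus embedding \cite{Magnus}, $\partial$ induces an isomorphism of modules $R/R'\to M$. The Jacobian matrix $\mathrm{Jac}(\phi)$ of an endomorphism $\phi$ has columns $\partial\phi(x_i)$, and
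\begin{equation}\label{f3}
\mathrm{Jac}(\phi\psi)=\mathrm{Jac}(\phi)\,\phi(\mathrm{Jac}(\psi)).
\end{equation}

\begin{lemma}\label{l3}
The map $\mathrm{Jac}$ identifies $H$ with the group of automorphisms of $F/R'$ that induce the identity on $N$.
\end{lemma}
\Proof The endomorphisms inducing the identity on $N$ are the maps $x_i\mapsto x_ir_i$ with $r_i\in R/R'$. The corresponding Jacobian matrix over $A$ has columns $e_i+\partial r_i$. By (\ref{f3}), $\mathrm{Jac}$ is an isomorphism from this monoid onto the monoid of all matrices $g$ with $\sigma g=\sigma$. Now pass to invertible elements. $\Box$

\section{Unimodular rows}

In this section $\Gamma$ is a nilpotent group generated by $n$ elements, and $z\in\Gamma'$ is central in $\Gamma$. Put
\[B=\Z\Gamma,\qquad s=z-1,\qquad B_s=B[1/s],\qquad r=n-2.\]
Note that $r\geq 5$ and $2r-1\geq n+2$. We will show that $\mathrm{sr}(B_s)\leq r$ in a strong form.

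Let $D$ be a quotient of $\Z[\Gamma\times\Z^j]$ for some $j$, and let $a\in D^r$, $b\in D$. For a finite set $W\subseteq\Gamma$ take $m=r|W|$ variables $t=(t_{iw})$, and let $x(t)$ be the row with entries $\sum_{w\in W}t_{iw}w$. Put
\[\Bad(D)=\{\fp\in\mathrm{Spec}\,\Z[t]\mid a+bx(t)\text{ is not unimodular over }D\otimes k(\fp)\}.\]
This set is the union of the sets $\Bad(D/P)$ over the minimal primes $P$ of $D$. For central $c$ it equals $\Bad(D/cD)\cup\Bad(D[1/c])$.

A {\em representation} of $D$ is a finite-dimensional simple module $V$ over $D\otimes\Fb_p$, for some prime $p$. Put
\[\Bad(V)=\{t\in\Fb_p^{\,m}\mid v(a+bx(t))=0\text{ for some }0\neq v\in V\}.\]
The dimension of a set means the dimension of its closure.

If $D$ is prime and infinite, then its center contains a subring
\begin{equation}\label{f4}
C\cong\Z\quad\text{or}\quad C\cong\F_p[\tau].
\end{equation}
Otherwise the center is a field, and $D$ is simple by (P2) and finite by (P1).

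\begin{lemma}\label{l4}
Suppose that chains of primes of $D$ have length at most $\ell$, and that $\dim\Bad(V)\leq\beta$ for all representations $V$. Then $\dim\Bad(D)\leq\beta+\ell$.
\end{lemma}
\Proof We use induction on $\ell$ and may assume that $D$ is prime. If $D$ is finite, then it is a matrix ring over a finite field. In this case $\Bad(D)$ is closed, and its $\Fb_p$-points form a finite union of sets $\Bad(V)$.

Otherwise choose $C$ as in (\ref{f4}). Let $\Sigma\subseteq\mathrm{Spec}\,C[t]$ be the set of primes at which the cokernel of $a+bx(t)$ over $D[t]$ has a nonzero fiber. By Lemma \ref{l2}, $\Sigma$ is constructible and its image contains $\Bad(D)$. So $\dim\Bad(D)\leq\dim\Sigma$.

If $\Sigma$ is nonempty, it contains an irreducible locally closed set of the same dimension. A closed point of this set lies over a maximal ideal $(\pi)$ of $C$, and the fiber over $(\pi)$ has dimension at least $\dim\Sigma-1$. The finite morphism $\mathrm{Spec}\,(C/\pi)[t]\to\mathrm{Spec}\,\Z[t]$ maps this fiber into $\Bad(D/\pi D)$. By induction, $\dim\Sigma-1\leq\beta+\ell-1$. $\Box$

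\begin{lemma}\label{l5}
Let $D\neq0$ and let $e\in D$ be a non-zero-divisor. There exist $y_1,y_2,u_1,u_2\in D[\ep]$ such that $y_1eu_1+y_2eu_2$ is nonzero and its lowest coefficient is central.
\end{lemma}
\Proof For $y=(y_1,y_2)$, the lowest coefficients of the elements of $y_1eD[\ep]+y_2eD[\ep]$, together with $0$, form a right ideal $\mathrm{in}(y)$ of $D$. Choose $y$ with $\mathrm{in}(y)$ maximal.

Since $D[\ep]$ is noetherian, there is a nontrivial relation $y_1ej_1+y_2ej_2=0$. Dividing by a power of $\ep$ and using symmetry, we may assume that $j_1(0)\neq0$. Let $u\in D$ and $y'=(y_1+\ep^ku,y_2)$. For large $k$ the right ideal $\mathrm{in}(y')$ contains a finite generating set of $\mathrm{in}(y)$, so the two are equal. It also contains $uej_1(0)$, because $y_1'ej_1+y_2ej_2=\ep^kuej_1$. Thus $\mathrm{in}(y)$ contains the nonzero ideal $Dej_1(0)D$. Now apply (P2). $\Box$

\begin{lemma}\label{l6}
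Let $D$ be a quotient of $B_s$ and let $(a,b)$ be unimodular over $D$. There is a finite set $W_0$ such that for all $W\supseteq W_0$ we have $\dim\Bad(D)\leq m-1$, and $\dim\Bad(D)\leq m-2$ if $D$ has prime characteristic.
\end{lemma}
\Proof By noetherian induction we may assume that $D$ is prime, and it suffices to prove the bounds for $D[1/c]$ with one nonzero central $c$. Since $(a,b)$ is unimodular, in any representation
\begin{equation}\label{f5}
v\neq0\text{ and }v(a+bx(t))=0\quad\text{imply}\quad vb\neq0.
\end{equation}
Let $\overline\Gamma$ be the image of $\Gamma$ in $D$, and let $\Gamma_0$ be a torsion-free normal subgroup of finite index in $\overline\Gamma$. The finite group $\overline\Gamma/\Gamma_0$ acts unipotently on the center of $\Gamma_0$, hence trivially. So this center is central in $D$.

{\em Case 1: $\Gamma_0$ is abelian.} Then $\overline\Gamma$ is center-by-finite, so $\overline\Gamma{}'$ is finite by Schur's theorem, and the center of $\overline\Gamma$ has rank at most $n$. Thus $D$ is a finite module over a central subring of Krull dimension at most $n+1$, or at most $n$ in prime characteristic. These numbers also bound the lengths of chains of primes of $D$.

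Let $W_0$ map onto $\overline\Gamma/\Gamma_0$, and let $V$ be a representation of dimension $d$. We have $d\geq2$, because $z\in\Gamma'$ acts nontrivially. By Burnside's theorem $W_0$ spans $\mathrm{End}(V)$. So by (\ref{f5}), for fixed $v\neq0$ the solutions $t$ of $v(a+bx(t))=0$ form the empty set or an affine subspace of codimension $rd$. Letting $v$ range over the projective space of $V$, we get
\[\dim\Bad(V)\leq m-rd+d-1\leq m-2r+1\leq m-n-2.\]
Lemma \ref{l4} gives the result.

{\em Case 2: $\Gamma_0$ is not abelian.} Choose $g,h\in\Gamma_0$ such that $hg=\zeta gh$ with $\zeta\neq1$ central. The order of $\zeta$ is infinite. Let $\ell$ bound the lengths of chains of primes of $D$, and put $\kappa=\ell+2$.

The Goldie ring of fractions of $D$ is simple artinian. Over this ring the kernel of the row $a$ has a free direct summand of rank $4$, since $r\geq5$. Clearing denominators, we find an $r\times4$ matrix $\Phi$, a $4\times r$ matrix $\Psi$ and a non-zero-divisor $e$, all over $D$, such that
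\[a\Phi=0,\qquad \Psi\Phi=e\cdot 1_4.\]
Take $y_1,y_2$ from Lemma \ref{l5}, and let $c_0$ be the central coefficient given there. Put
\[c=c_0\prod_{j=1}^{\kappa^2}(\zeta^j-1)\neq0.\]
Choose $W_0$ so that its $\Z[1/s]$-span contains all coefficients of all entries of the matrices $g^iy_j\Psi$ and $h^iy_j\Psi$, where $0\leq i<\kappa$ and $j=1,2$.

Let $V$ be a representation of $D[1/c]$. Since $c_0$ is invertible on $V$, so is $y_1eu_1+y_2eu_2$ for a suitable value of $\ep$ in $\Fb_p$. Fix this value. Then $y_1e$ and $y_2e$ have no common kernel on $V$.

We claim that $f(g)$ and $f(h)$ have no common kernel, for every nonzero polynomial $f$ over $\Fb_p$ of degree less than $\kappa$. Let $V_\alpha$ be the generalized eigenspaces of $g$. The element $\zeta$ acts as a scalar of order greater than $\kappa^2$, and $V_\alpha h=V_{\zeta\alpha}$. Suppose that $v\neq0$ and $vf(g)=0$. Then fewer than $\kappa$ components $v_\alpha$ are nonzero. So there is $\alpha$ with $v_\alpha\neq0$ and $v_{\zeta^{-j}\alpha}=0$ for $0<j<\kappa$, since otherwise repeated steps of this kind would give $\kappa$ distinct nonzero components. If $f_i$ is the lowest nonzero coefficient of $f$, then the component of $vf(h)$ in $V_{\zeta^i\alpha}$ is $f_iv_\alpha h^i\neq0$. This proves the claim.

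Consider the closed cone
\[Z=\{t\mid vx(t)\Phi=0\text{ for some }0\neq v\in V\}.\]
It contains $\Bad(V)$, by (\ref{f5}) and $a\Phi=0$. By the choice of $W_0$ there is a linear map $f\mapsto t(f)$ such that, on $V$,
\[x(t(f))=\big(f(g)y_1,\ f(g)y_2,\ f(h)y_1,\ f(h)y_2\big)\Psi.\]
The two preceding paragraphs show that $t(f)\notin Z$ for $f\neq0$. So $Z$ meets a subspace of dimension $\kappa$ only in $0$, and $\dim Z\leq m-\kappa$. Lemma \ref{l4} gives $\dim\Bad(D[1/c])\leq m-2$. $\Box$

\begin{proposition}\label{p1}
Let $a\in B^r$ and $b\in B$. If $(a,b)$ is unimodular over $B_s$, then $a+bx$ is unimodular over $B_s$ for some $x\in B^r$.
\end{proposition}
\Proof We prove the same statement for every quotient $D$ of $B$. By noetherian induction, assume that it holds for all proper quotients of $D$. We may assume that $D_s\neq0$.

Suppose that $\fa_1\fa_2=0$ for nonzero ideals $\fa_1,\fa_2$ of $D$. We may assume that $a$ is already unimodular over $(D/\fa_1)_s$. Since $\fa_1D_s\subseteq aD_s^r+b\fa_1D_s$, the row $(a,bu)$ is unimodular over $D_s$ for some $u\in\fa_1$. Choose $x$ so that $a+bux$ is unimodular over $(D/\fa_2)_s$. Its cokernel $Y$ over $D_s$ satisfies $Y=Y\fa_1=Y\fa_2$, so $Y=0$.

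Thus we may assume that $D$ is prime. If $D$ is finite, then $D=D_s$ has stable rank $1$. Otherwise choose $C$ as in (\ref{f4}), and let $\Bbbk$ be its field of fractions. By Lemma \ref{l6}, for every $W\supseteq W_0$ there is a closed set $Z_W\subseteq\mathbb{A}^m_{\Bbbk}$ of codimension at least $2$ with the following property: at every point outside $Z_W$, with values in any field $\Bbbk'\supseteq\Bbbk$, the row $a+bx(t)$ is unimodular over $D_s\otimes_C\Bbbk'$.

Choose $t_0\in C^m$ outside $Z_{W_0}$. Then $a+bx(t_0)$ is unimodular over $D_s[1/c]$ for some $0\neq c\in C$. By induction, after enlarging $W$ we can find $t_1\in C^m$ such that $a+bx(t_1)$ is unimodular over $(D/cD)_s$. We extend $t_0$ by zeros.

We may change $t_1$ within the Zariski dense set $t_1+cC^m$. The lines joining $t_0$ to other points of $Z_W$ lie in a proper closed set. So we may assume that the line $t_\lambda=t_0+\lambda(t_1-t_0)$ meets $Z_W$ at most at $\lambda=0$. Then all fibers over $\Bbbk[\lambda]$ of the cokernel of $a+bx(t_\lambda)$ vanish. By Lemma \ref{l2}, this row is unimodular over $D_s[1/c'][\lambda]$ for some $0\neq c'\in C$.

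Choose $\lambda\in C$ congruent to $1$ modulo the prime divisors of $c$, and to $0$ modulo the other prime divisors of $c'$. Then $a+bx(t_\lambda)$ is unimodular over $D_s[1/c']$, and over $D_s/\pi D_s$ for every prime $\pi$ dividing $c'$. Hence it is unimodular over $D_s$. $\Box$

\begin{corollary}\label{c1}
$(a)$ $\mathrm{sr}(B_s)\leq n-2$.

$(b)$ $GL_{n-1}(B)\cap E(B,s^{4k}B)\subseteq E_{n-1}(s^kB)$ for all $k\geq1$.
\end{corollary}
\Proof For $(a)$, clear denominators and apply Proposition \ref{p1}.

For $(b)$, put $J=s^{2k}B$ and $C=\Z\oplus J\subseteq B$. We first show that $\mathrm{sr}(C)\leq r$. Let $(a,b)$ be unimodular over $C$. Since $\mathrm{sr}(\Z)=2$, we may assume that $a$ is unimodular modulo $J$. By Proposition \ref{p1}, some row $a'=a+bs^{2k}x$ with $x\in B^r$ is unimodular over $B_s$. It is unimodular modulo $J$, hence over $B$. Therefore $a'C^r\supseteq a'B^rJ=J$, and $a'$ is unimodular over $C$.

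Let $g\in GL_{n-1}(B)\cap E(B,J^2)$. By (K2), $g\in E(C)$, and by (K3), $g\in E_{n-1}(C)$. Since $C=\Z\oplus J$ and $g\equiv1$ modulo $J$, we get $g\in E_{n-1}(C,J)\subseteq E_{n-1}(B,J)$. Now apply (K2) again. $\Box$

\section{Short transvections}

We return to $A=\Z N$. Call a maximal ideal $\fm$ of $A$ {\em nontrivial} if $\Delta\not\subseteq\fm$. By Lemma \ref{l1}, an ideal that lies in no nontrivial maximal ideal contains a power of $\Delta$.

For nontrivial $\fm$, let $S$ be the set of elements invertible modulo $\fm$, and let $A_\fm$ be the localization. The row $\sigma$ is unimodular modulo $\fm$. So, after an elementary change of basis of $A^n$, all its entries $\sigma_i$ belong to $S$. We call such a basis {\em adapted} to $\fm$. In an adapted basis $M_\fm=M\otimes_AA_\fm$ is additively generated by the columns
\begin{equation}\label{f6}
p_{ij}(b)=e_ib-e_j\sigma_j^{-1}\sigma_ib,\qquad i\neq j,\ b\in A_\fm.
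\end{equation}

A column $p\in M$ is {\em short} if it has at most three nonzero coordinates in some basis of $A^n$. For $p\in M$ put
\[X(p)=\{1+pq\mid q\in Q,\ qp=0\}.\]
This is an abelian subgroup of $H$.

\begin{lemma}\label{l7}
If $p$ is short, then $X(p)$ lies in a finitely generated subgroup of $H$.
\end{lemma}
\Proof Put $L=\{q\in Q\mid qp=0\}$. Let $\Theta$ be the ring, without identity, generated by the matrices
\[\theta=p'q',\qquad p'\in M,\ q'\in L,\ q'p'=0.\]
For such $\theta$ we have $1+\theta\in H$ and
\begin{equation}\label{f7}
(1+\theta)^{-1}(1+pq)(1+\theta)=1+p(q+q\theta),\qquad q\in L.
\end{equation}
Let $\fa$ be the ideal of all $a\in A$ such that $p'aq'\in\Theta$ for all $p'\in M$ and $q'\in L$. We first show that the ideal $LM\fa$ contains a power of $\Delta$.

Let $\fm$ be nontrivial. The module $M$ maps onto the kernel of $\sigma$ over the simple ring $A/\fm$. Since $n\geq7$, the module $L$ contains four rows of an invertible matrix. They map this kernel onto a submodule of $(A/\fm)^4$ which, by counting lengths, has a free summand of rank $3$. So there are $p_1,p_2,p_3\in M$ and $q_1,q_2,q_3\in L$ with $q_ip_j\equiv\delta_{ij}$ modulo $\fm$. In particular $LM\not\subseteq\fm$.

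Say that $p'\in M$ has type $i$ if $q_kp'\equiv\delta_{ki}$ for $k=1,2,3$. The elements having a type generate $M$. Indeed, for any $p'\in M$ the element $p_1+p'-\sum p_k(q_kp')$ has type $1$. Define types in $L$ in the same way, and choose finite generating sets of $M$ and $L$ whose elements have types.

Let $p'$ and $q'$ be generators of types $i$ and $j$, and take $k\neq i,j$. For suitable $c,c'\in S$ we have
\[q''=c\big(q_k-(q_kp')(q_ip')^{-1}q_i\big)\in L,\qquad p''=\big(p_k-p_j(q'p_j)^{-1}(q'p_k)\big)c'\in M.\]
Then $q''p'=0$, $q'p''=0$, and $q''p''\equiv cc'$ modulo $\fm$. For all $a,a'\in A$,
\[p'a(q''p'')a'q'=(p'a\,q'')(p''a'\,q')\in\Theta.\]
So $\fa$ contains the product, over all pairs of generators, of the ideals $A(q''p'')A$. Hence $\fa\not\subseteq\fm$. We conclude that $\Delta^l\subseteq LM\fa$ for some $l\geq1$.

As a ring without identity, $\Delta^l$ is generated by the products of at least $l$ and at most $2l-1$ factors $x_i^{\pm1}-1$. So there are finite sets $\{v_\alpha\}\subseteq L$ and $\{u_\beta\}\subseteq M\fa$ such that the elements $v_\alpha u_\beta$ generate a ring containing $\Delta^l$. We may assume that the $v_\alpha$ generate both the module $L$ and the abelian group $L/\Delta^lL$. The matrices $u_\beta v_\alpha$ lie in a subring of $\Theta$ generated by finitely many $\theta$.

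Let $T$ be generated by the corresponding matrices $1+\theta$ and by all $1+pv_\alpha$. By (\ref{f7}), the additive group $L_0=\{q\in L\mid 1+pq\in T\}$ is stable under right multiplication by every $u_\beta v_\alpha$. So it contains all elements
\[v_{\alpha_1}(u_{\beta_1}v_{\alpha_2})\cdots(u_{\beta_j}v_\alpha)=(v_{\alpha_1}u_{\beta_1})\cdots(v_{\alpha_j}u_{\beta_j})v_\alpha.\]
Hence $L_0\supseteq\Delta^lL$, and therefore $L_0=L$. $\Box$

Consider the homomorphism of $A$-bimodules
\[\mu:Q\otimes_\Z M\to A,\qquad \mu(q\otimes p)=qp.\]
Let $\cG$ be the additive span of the tensors $q\otimes p$ with $p$ short and $qp=0$. It is a sub-bimodule, and it is finitely generated because $\Z[N\times N]$ is noetherian.

\begin{lemma}\label{l8}
The image of $\mu$ contains a power of $\Delta$. For every ideal $I$ of $A$ and every $l$ there is $l'$ such that
\[\mu^{-1}(I)\cap(Q\otimes M)\Delta^{l'}\subseteq(\cG+Q\otimes MI)\Delta^l.\]
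\end{lemma}
\Proof Let $\fm$ be nontrivial, and localize on the right. We claim that $\mu$ induces an isomorphism
\begin{equation}\label{f8}
(Q\otimes_\Z M_\fm)/\cG_\fm\to A_\fm.
\end{equation}
Work in an adapted basis. The group $\cG_\fm$ contains $q\otimes p$ whenever $q\in Q$, the column $p\in M_\fm$ has at most three nonzero entries, and $qp=0$. So by (\ref{f6}) the left side of (\ref{f8}) is spanned by the classes $\langle a,b\rangle_i$ of the tensors $ae_i^*\otimes p_{ij}(b)$, and these classes do not depend on $j$. For distinct $i,j,k$ we have
\[(ae_i^*-e_j^*)\otimes\big(p_{ik}(b)+p_{jk}(ab)\big)\in\cG_\fm.\]
This gives $\langle a,b\rangle_i=\langle1,ab\rangle_j$ for $i\neq j$. Thus every class has the form $\langle1,b\rangle_1$, and $\mu$ maps it to $b$. This proves the claim, and with it the first assertion of the lemma.

Put $Y=\mu^{-1}(I)/(\cG+Q\otimes MI)$. Since $A$ is noetherian, $IA_\fm$ is an ideal of $A_\fm$. So $\mu$ maps $(Q\otimes MI)_\fm$ onto $IA_\fm$, and (\ref{f8}) gives $Y\otimes_AA_\fm=0$.

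A simple quotient $V$ of the bimodule $Y$ is finite. It is the sum of the left translates of a simple right submodule, so $V\fm=0$ for some maximal ideal $\fm$. Then $V\otimes_AA_\fm\neq0$, and hence $\Delta\subseteq\fm$. By Lemma \ref{l1} for $N\times N$, we get $Y\Delta^k=0$ for some $k$. Finally, by (P3), $\mu^{-1}(I)\cap(Q\otimes M)\Delta^{l'}\subseteq\mu^{-1}(I)\Delta^{k+l}$ for large $l'$. $\Box$

\section{Matrices of high level}

In Sections 6--8 we fix a torsion-free quotient $\Gamma=N/N_1$ and an element $1\neq z\in\Gamma'$, central in $\Gamma$, such that $\Gamma/\langle z\rangle$ is torsion-free. As before, $B=\Z\Gamma$ and $s=z-1$. A bar denotes the map $A\to B$, but we keep the letters $\sigma$ and $\Delta$ for their images. Let $I$ be the preimage of $sB$ in $A$. For an ideal $J$ of $B$ put
\[H_B[J]=\{g\in GL_n(B)\cap E(B,J)\mid\sigma g=\sigma\}.\]
A subset of $GL_n(B)$ is {\em covered} if it lies in the image of a finitely generated subgroup of $H$. Finitely many covered sets generate a covered subgroup.

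\begin{lemma}\label{l9}
The group $H_B[s^kB]$ is covered for some $k\geq1$.
\end{lemma}
\Proof Since $s\in\Delta$, the row $\sigma$ is unimodular over $B_s$. By Corollary \ref{c1}$(a)$ and (K3) there is $h\in GL_n(B_s)$ with $\sigma h=e_n^*$. Let $p_i$ be the columns of $h$ and $q_i$ the rows of $h^{-1}$, so that $q_n=\sigma$.

Fix $j<n$, and choose $q\in Q$ such that $\overline q$ is $q_j$ times a power of $s$. We claim that the images of the short columns $p$ with $qp=0$ generate the module
\[P_j=\bigoplus_{i\neq j,n}p_iB_s.\]
Otherwise they vanish in some simple quotient of $P_j$. This quotient is finite, and its annihilator in $A$ is a nontrivial maximal ideal $\fm$. The $2\times n$ matrix with rows $\sigma,q$ is right invertible modulo $\fm$, and its kernel over $A/\fm$ is $P_j/P_j\fm$. After an elementary change of basis of $A^n$, its first two columns form an invertible matrix over $A/\fm$, and hence over $A_\fm$. So its kernel over $A_\fm$ has a basis of columns supported on the sets $\{1,2,i\}$. Clearing denominators, we get short columns that generate $P_j/P_j\fm$. This contradiction proves the claim.

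Thus, for $i\neq j,n$, the column $p_i$ times a power of $s$ is a $B$-linear combination of images of short columns annihilated by $q$ and by $\sigma$. By Lemma \ref{l7} there is $k_1\geq1$ such that the set of matrices
\begin{equation}\label{f9}
he_{ij}(a)h^{-1}=1+p_iaq_j,\qquad i<n,\quad j\neq i,\quad a\in s^{k_1}B,
\end{equation}
is covered. The value $j=n$ is allowed here because $q_n=\sigma$.

Choose $e$ so that $s^eh$ and $s^eh^{-1}$ have entries in $B$, and put $k=4k_1+2e$. Let $g=1+s^kY\in H_B[s^kB]$. Put $u=s^{4k_1+e}h^{-1}Y$ and $v=s^eh$. Then $g=1+vu$ and $h^{-1}gh=1+uv$. By (\ref{f2}), $h^{-1}gh\in E(B,s^{4k_1}B)$.

The last row of $h^{-1}gh$ is $e_n^*$. So this matrix is a product of matrices $e_{in}(a)$, $a\in s^{4k_1}B$, and of a matrix from $GL_{n-1}(B)\cap E(B,s^{4k_1}B)$. By Corollary \ref{c1}$(b)$, $g$ is a product of matrices (\ref{f9}). $\Box$

\section{Relations between transvections}

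Let $J$ and $J'$ be ideals of $B$ with $J^2\subseteq J'\subseteq J$. We calculate in the stable group
\[\mathcal{E}=E(B,J)/E(B,J').\]
By (K1), $GL(B)$ centralizes all commutators of $\mathcal{E}$. So the commutator map is bimultiplicative and invariant under conjugation. We write its values additively and put $\{a,b\}=[e_{12}(a),e_{21}(b)]$ for $a,b\in J$.

Let $u$ be a column over $J$ and $v$ a row over $B$, with $vu=0$. If $\nu$ is an index outside their supports, then
\begin{equation}\label{f10}
1+uv=[1+ue_\nu^*,\,1+e_\nu v]\in E(B,J).
\end{equation}
The next lemma is close to results of Vavilov and Zhang \cite{VZ}.

\begin{lemma}\label{l10}
The commutator subgroup $\mathcal{E}'$ is generated by the elements $\{a,b\}$. If $p,p'$ are columns and $q,q'$ are rows over $B$ with $qp=q'p'=0$, then
\[[1+paq,\,1+p'bq']=\{(q'p)a(qp'),\,b\},\qquad a,b\in J.\]
\end{lemma}
\Proof Let $y=1+Y\in E(B,J)$, and take $\nu$ outside the support of $Y$ as well. Conjugation by $y$ fixes $1+ue_\nu^*$ modulo $E(B,J')$, and it multiplies $1+e_\nu v$ by $1+e_\nu vY$. So (\ref{f10}) gives
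\begin{equation}\label{f11}
[1+uv,\,y]=[1+ue_\nu^*,\,1+e_\nu vY]=\sum_i\{u_i,(vY)_i\}.
\end{equation}
Together with (K2), this proves the first assertion.

Taking $u=e_1a$, $v=xe_2^*$ and $y=e_{21}(b)$, we get $\{ax,b\}=\{a,xb\}$ for $x\in B$. Since $\{a,b\}=-\{b,a\}$, we also have $\{xa,b\}=\{a,bx\}$. The second assertion follows from these two relations and from (\ref{f11}) with $u=pa$, $v=q$, $Y=p'bq'$. $\Box$

Write $\cA=\mathcal{E}/\mathcal{E}'$ additively, and let $\tau(u,v)\in\cA$ be the class of (\ref{f10}). It is additive in $u$ and in $v$, as long as each term is defined, and $\tau(ux,v)=\tau(u,xv)$.

Fix a finite set $\Omega$ of indices. Let $\cO\subseteq\cA$ be generated by the $e_{ik}(a)$ with $a\in J$ and $(i,k)\notin\Omega\times\Omega$. In the rest of this section and in the next, $\equiv$ means congruence modulo $\cO$. The map $g\mapsto g-1$ induces a homomorphism from $\cA$ to matrices over $J/J'$. It is injective on $\cO$, and the matrices in the image of $\cO$ vanish on the diagonal and on $\Omega\times\Omega$.

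Let $u$ be any column over $J$ and $v$ any row over $B$, both supported on $\Omega$. For $i\notin\Omega$ put
\[c_i(v,u)=\tau(u+e_ivu,\ v-e_i^*).\]
The $(i,i)$ entry of this element is $-vu$, and its other diagonal entries outside $\Omega$ vanish. If $vu=0$, then $c_i(v,u)\equiv\tau(u,v)$. Adding to the first argument of $\tau$ a column over $J$ supported outside $\Omega\cup\{i\}$ does not change $c_i(v,u)$ modulo $\cO$.

\begin{lemma}\label{l11}
Modulo $\cO$, the element $c_i(v,u)$ is additive in $v$ and in $u$. For distinct $i,k\notin\Omega$ and $x\in B$,
\begin{equation}\label{f12}
z_{ik}(vu,x)\equiv c_k(v,ux)-c_i(xv,u).
\end{equation}
\end{lemma}
\Proof Additivity in $u$ is clear. Put $a=vu$ and $w=u+e_ka+e_ixa$. The rows $v-e_k^*$ and $xv-e_i^*$ annihilate $w$. Hence
\[z_{ik}(a,x)\equiv\tau(w,e_i^*-xe_k^*)=\tau(wx,v-e_k^*)-\tau(w,xv-e_i^*),\]
which is (\ref{f12}).

Now put $a'=v'u$ and $w=(u+e_ia')+(e_k+e_i)a$. The row $v''=v'+e_k^*-e_i^*$ annihilates both summands of $w$, and $v-e_k^*$ annihilates $w$. So
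\begin{align*}
c_i(v+v',u)&\equiv\tau(w,v-e_k^*)+\tau(u+e_ia',v'')+\tau((e_k+e_i)a,v'')\\
&\equiv c_k(v,u)+c_i(v',u)-z_{ik}(a,1).
\end{align*}
By (\ref{f12}) this is congruent to $c_i(v,u)+c_i(v',u)$. $\Box$

\begin{lemma}\label{l12}
The group $K_1(B,s\Delta^l)$ is finitely generated for every $l\geq0$.
\end{lemma}
\Proof For $l=0$ use (K1) and (K4), since $B/sB=\Z[\Gamma/\langle z\rangle]$. Now let $J=s\Delta^l$ and $J'=s\Delta^{l+1}$. The abelian group $J/J'$ is finitely generated, and $\Delta$ annihilates it on both sides. It suffices to show that the kernel $\mathcal{E}_0\subseteq\mathcal{E}$ of $K_1(B,J')\to K_1(B,J)$ is finitely generated. Its subgroup $\mathcal{E}'$ is finitely generated by Lemma \ref{l10}.

Take $\Omega=\{1\}$, so that $u$ and $v$ are scalars. The group $\mathcal{E}_0/\mathcal{E}'$ embeds in $\cA/\cO$. For $v\in\Delta$ the left side of (\ref{f12}) vanishes. Taking $x=1$ and then $x\in\Delta$, we see that in this case $c_i(v,u)$ is independent of $i$ modulo $\cO$, and lies in $\cO$ if $v\in\Delta^2$. So the elements $c_i(v,u)$ with $v\in\Delta$ generate a subgroup $P$ of $\cA/\cO$ which is a quotient of $\Delta/\Delta^2\otimes J/J'$.

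An element of $\mathcal{E}_0$ is fixed under conjugation by permutation matrices. So it is a product of matrices $z_{ik}(a,x)$ with $i,k\geq2$. By (\ref{f12}), its class lies in $\sum_ic_i(1,a_i)+P$ for some $a_i\in J$. The diagonal entries show that all $a_i\in J'$. Hence $\mathcal{E}_0/\mathcal{E}'$ embeds in the finitely generated group $P$. $\Box$

\section{Elimination of a central element}

The following lemma raises the power of $s$ in the level of a matrix, at the cost of a power of $\Delta$.

\begin{lemma}\label{l13}
For all $j\geq1$ and $l\geq0$ there exist $l'$ and a covered subgroup $T$ such that
\[H_B[s^j\Delta^{l'}]\subseteq T\cdot H_B[s^{j+1}\Delta^l].\]
\end{lemma}
\Proof Put $J'=s^{j+1}\Delta^l$. Covered matrices fix $\sigma$, so it suffices to obtain $H_B[s^j\Delta^{l'}]\subseteq T\cdot E(B,J')$.

{\em Step 1: commutators.} Let $\fm$ be nontrivial. In an adapted basis take $p=p_{13}(c)$ and $p'=p_{23}(c')$, where $c,c'\in S$ clear the denominators, and put $q=e_2^*$, $q'=e_1^*$. Then $p,p'$ are short, $qp=q'p'=0$, and the ideal $A(q'p)\Delta^l(qp')A$ does not lie in $\fm$. Hence a finite sum of such ideals contains $\Delta^{l_1}$ for some $l_1\geq l$. Let $T_1$ be generated by the images of the corresponding groups $X(p)$ and $X(p')$.

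Apply Lemma \ref{l10} to the ideals $s^j\Delta^l\supseteq J'$, with $p'$ and $q'$ replaced by arbitrary multiples. It shows that $T_1E(B,J')$ contains $\{a,b\}$ for all $a\in s^j\Delta^{l_1}$ and $b\in s^j\Delta^l$. From now on we use Section 7 with
\[J=s^j\Delta^{l_1}+J',\qquad\Omega=\{1,\ldots,n\}.\]
By Lemma \ref{l10}, $\mathcal{E}'$ lies in the image of $T_1$.

{\em Step 2: the choice of $T$ and $l'$.} Choose finitely many generators $q_\alpha\otimes p_\alpha$ of the bimodule $\cG$, with $p_\alpha$ short and $q_\alpha p_\alpha=0$. Let $T$ be generated by $T_1$ and the images of the groups $X(p_\alpha)$. It is covered by Lemma \ref{l7}.

By Lemma \ref{l11}, for every $i>n$ there is a homomorphism
\[\widetilde c_i:Q\otimes M\Delta^{l_1}\to\cA/\cO,\qquad \widetilde c_i(q\otimes p)=c_i(\overline q,s^j\overline p).\]
It vanishes on $Q\otimes MI\Delta^{l_1}$. For $x\in A$ and $a\in\Delta^{l_1}$, it maps $xq_\alpha\otimes p_\alpha a$ to the class of $1+s^j\overline{p_\alpha axq_\alpha}\in T\cap E(B,J)$. So by Lemma \ref{l8} there is $l_2\geq l_1$ such that $\widetilde c_i$ maps the group
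\begin{equation}\label{f13}
\mu^{-1}(I)\cap(Q\otimes M\Delta^{l_2})
\end{equation}
into the image of $T\cap E(B,J)$.

Let $M_B$ be the kernel of $\sigma$ on $B^n$. By the Magnus embedding, $M_B/\overline M\cong N_1/N_1'$, where $\Gamma$ acts by conjugation. Since $N$ is nilpotent, a power of $\Delta$ annihilates this module. So by (P3) and the first assertion of Lemma \ref{l8} we can choose $l'\geq l_2$ with
\begin{equation}\label{f14}
M_B\cap B^n\Delta^{l'}\subseteq\overline M\Delta^{l_2},\qquad \Delta^{l'}\subseteq\mu(Q\otimes M\Delta^{l_2}).
\end{equation}

{\em Step 3: decomposition of a matrix.} Let $g=1+u\in H_B[s^j\Delta^{l'}]$. We claim that
\begin{equation}\label{f15}
g\equiv\sum_{i>n}\widetilde c_i(\xi_i)\qquad\text{for some }\xi_i\in Q\otimes M\Delta^{l_2}.
\end{equation}
Write $g=\mathrm{diag}(g,g^{-1})\,\mathrm{diag}(1_n,g)$. By (K2), the second factor is a product of matrices $z_{ik}(a,x)$ with $i,k>n$ and $a\in s^j\Delta^{l'}$. It has the required form by (\ref{f12}) and (\ref{f14}).

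Since $\sigma u=0$ and $B$ is a domain, the columns $u_k$ of $u$ lie in $s^j\overline M\Delta^{l_2}$ by (\ref{f14}). Formula (\ref{f2}) with $v=1$ gives
\[\mathrm{diag}(g,g^{-1})\equiv\begin{bmatrix}1+u&u\\-u&1-u\end{bmatrix}
=\prod_{k=1}^n\left(1+\begin{bmatrix}u_k\\-u_k\end{bmatrix}(e_k^*+e_{n+k}^*)\right).\]
The $k$th factor is congruent to $-c_{n+k}(-e_k^*,u_k)$. This proves (\ref{f15}).

{\em Step 4: conclusion.} Comparing the $(i,i)$ entries in (\ref{f15}), we get $s^j\overline{\mu(\xi_i)}\in J'$. So $\mu(\xi_i)\in I$, and $\xi_i$ belongs to (\ref{f13}). Hence $g\equiv t$ for some $t\in T\cap E(B,J)$. Both matrices lie in $GL_n(B)$, so their difference in $\cO$ has zero matrix and therefore vanishes. Thus $t^{-1}g$ represents an element of $\mathcal{E}'$, and Step 1 gives $g\in T\cdot E(B,J')$. $\Box$

\begin{proposition}\label{p2}
Let $I_1$ be the kernel of $A\to B$. There is a finitely generated subgroup $T$ of $H$ such that $H(I)\subseteq T\cdot H(I_1)$.
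\end{proposition}
\Proof We must show that the image $\overline{H(I)}\subseteq GL_n(B,sB)$ is covered. Start with Lemma \ref{l9} and apply Lemma \ref{l13} for $j=k-1,\ldots,1$. We find that $H_B[J]$ is covered for some $J=s\Delta^l$.

The ideal $sB/J$ is nilpotent and additively finitely generated. So the image of $\overline{H(I)}$ in $GL_n(B/J)$ is polycyclic. The kernel of this map, taken modulo its intersection with $H_B[J]$, embeds in $K_1(B,J)$. That group is finitely generated abelian by Lemma \ref{l12}. Hence $\overline{H(I)}$ is generated by a subgroup of $H_B[J]$ and finitely many other elements, and these lift to $H$. $\Box$

\section{Main results}

\begin{theorem}\label{t1}
Let $F$ be a free group of rank $n\geq7$, and let $R$ be a fully invariant subgroup such that $F/R$ is torsion-free nilpotent. Then $\Aut(F/R')$ is finitely generated. In particular, $\Aut(F/[\gamma_cF,\gamma_cF])$ is finitely generated for every $c$.
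\end{theorem}
\Proof The case $R=F$ is clear. Otherwise $R\subseteq F'$, since a law outside $F'$ would make $N=F/R$ periodic. Put $G=F/R'$. The subgroup $R/R'$ is verbal, so $\Aut(G)$ acts on $N$.

Intersect $N'$ with the upper central series of $N$ and refine. We get a chain $N'=N_0\supset N_1\supset\ldots\supset N_k=1$ of normal subgroups such that each $N_i/N_{i+1}$ is infinite cyclic and central in $N/N_{i+1}$. All groups $N/N_i$ are torsion-free. Let $I_i$ be the kernel of $A\to\Z[N/N_i]$. By Proposition \ref{p2} we have $H(I_i)\subseteq T_iH(I_{i+1})$ with finitely generated $T_i\subseteq H$. Since $I_k=0$, the group $H(I_0)$ lies in a finitely generated subgroup of $H$. By Lemma \ref{l3} we regard $H$ as a subgroup of $\Aut(G)$.

Let $\Xi$ be the kernel of $\Aut(G)\to\Aut(F/F'')$. All automorphisms of $F/F''$ are tame \cite{BM85,Rom}. So $\Aut(G)$ is generated by $\Xi$ and the image of the finitely generated group $\Aut(F)$. The image of $\Xi$ in $\Aut(N)$ acts trivially on $N/N'$, and is therefore polycyclic. An element of $\Xi$ that acts trivially on $N$ belongs to $H$. Its Jacobian matrix becomes the identity over $\Z[F/F']$, so it belongs to $H(I_0)$. Thus $\Aut(G)$ is generated by $H(I_0)$ and finitely many other elements, and the theorem follows. $\Box$

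\begin{theorem}\label{t2}
If $n\geq3$, $c\geq2$ and $d\geq3$, then $\Aut(F/\gamma_d(\gamma_cF))$ is not finitely generated.
\end{theorem}
\Proof Put $R=\gamma_cF$, $G=F/\gamma_dR$ and $A=\Z[F/R]$. Let $\fr$ be the kernel of $\Z F\to A$, and put $\Lambda=\Z F/\fr^2$, $J=\fr/\fr^2$. The group $\Aut(G)$ acts on $\Lambda$. Since $\gamma_3R-1\subseteq\fr^3$, the Fox derivatives of elements of $G$ are well defined in $\Lambda$. By (\ref{f3}), the class of $\mathrm{Jac}(\phi)$ defines a crossed homomorphism
\[\delta:\Aut(G)\to \mathrm{Wh}=K_1(\Lambda)/\langle\pm G\rangle.\]
By (K1) and (K4), the map $K_1(\Lambda,J)\to\mathrm{Wh}$ is onto and has a finitely generated kernel.

We have $J\cong A\otimes_\Z R/R'$, where $f(w-1)$ corresponds to $f\otimes w$. Let
\[\rho:J\to V=\Z[F/F']\otimes_\Z R/[R,F]\]
be the natural map. Then $\rho(ay)=\rho(ya)$ for $a\in\Lambda$, $y\in J$. Since $J^2=0$, the rule $1+Y\mapsto\rho(\mathrm{tr}\,Y)$ defines an $\Aut(G)$-equivariant homomorphism $K_1(\Lambda,J)\to V$.

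Let $V_b$ be spanned by the tensors $f\otimes w$ such that the greatest common divisor of the coordinates of $f\in F/F'=\Z^n$ is at most $b$. These subgroups are invariant under $\Aut(G)$, and their union is $V$. So for large $b$ the map $\delta$ induces a crossed homomorphism $\delta_b:\Aut(G)\to V/V_b$. If $\Aut(G)$ were finitely generated, then $\delta_b$ would vanish on the generators for large $b$, and hence everywhere.

Take the left-normed commutators $u=[x_1,x_2,\ldots,x_2]$ and $v=[x_2,x_3,\ldots,x_3]$ of weight $c$, and put $u_k=x_3^{-k}ux_3^k$. Let $\phi_k$ send $x_1$ to $x_1[u_k,v]$ and fix the other generators. It induces the identity on $F/R'$, and hence on all lower central factors of $R$. So it is an automorphism of $G$.

Over $\Lambda$ we have $\partial[u_k,v]=(\partial u_k)(v-1)-(\partial v)(u_k-1)$. So $\mathrm{Jac}(\phi_k)=1+Y$, where $Y$ has entries in $J$ and $\mathrm{tr}\,Y=(\partial_1u)x_3^k(v-1)$. Therefore
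\[\rho(\mathrm{tr}\,Y)=(x_2-1)^{c-1}x_3^k\otimes v.\]
This element contains the nonzero term $\pm x_3^k\otimes v$. So $\delta_b(\phi_k)\neq0$ for $k>b$, and $\Aut(G)$ is not finitely generated. $\Box$

Theorems \ref{t1} and \ref{t2} answer Problem \ref{pr1} in every rank $n\geq7$.

\begin{corollary}\label{c2}
Let $n\geq7$ and $c,d\geq2$. The automorphism group of the free metanilpotent group $F/\gamma_d(\gamma_cF)$ of rank $n$ is finitely generated if and only if $d=2$.
\end{corollary}

\end{document}
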